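# Effect Aliasing and Hidden Bias in Observational Studies

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a rule assigns treatment on the basis of several eligibility covariates, the treatment is aliased with an interaction among them. We ask how much of that interaction unmeasured covariates can create. We use the logit model for hidden bias, with one term for each eligibility covariate, and we leave the relation between the response and the unmeasured covariates unrestricted.

If treatment requires all of $K$ criteria, the biases obey a sharp product law, so the design sensitivity grows linearly in $K$. In any design, small biases of size $\gamma$ leave an uncertainty of exact order $\gamma^d$, where $d$ is the order of the interaction with which the effect is aliased. For hidden bias of any fixed size, a common treatment effect is identified to any desired accuracy by every rule that depends on enough covariates. This remains true when the covariates have unrestricted direct effects of a fixed order. We also give an exact sensitivity analysis for differences-in-differences in blocks of size 4.

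## 1. Introduction: Aliasing and Unmeasured Covariates

### 1.1 Elaborate Rules and Hidden Bias

Asked how an observational study might move from association to causation, Fisher replied, as reported by Cochran (1965, §5):

> Make your theories elaborate.

Public programs often supply the elaboration. A benefit goes to people who are old enough, who earned little enough, and who applied late enough. An effect of the benefit must then appear in certain cells of a table and in no others.

Rosenbaum and Zubizarreta (2025) describe such studies in the language of fractional factorials. The treatment is aliased with an interaction among eligibility covariates, and a contrast estimates the treatment effect if that interaction is absent. They argue that some alias structures are more robust than conventional difference-in-differences.

Why should the interaction be absent? The people in different cells differ in unmeasured ways, and biases that add on one scale do not add on another (Roth and Sant'Anna 2023). So an investigator needs to know how large an interaction a given hidden bias can produce, and how the answer depends on the rule. We answer these questions here.

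### 1.2 Hidden Bias in the Simplest Observational Study

Let $w_1$ indicate eligibility and $w_2$ the later period, so that only cell $(1,1)$ is treated. Suppose an unmeasured covariate $u_1$ doubles the odds of eligibility, and an unmeasured $u_2$ doubles the odds of appearing in the later period. In Table 1 the treatment does nothing, and a binary response equals 1 exactly when $u_1=u_2$.

**Table 1.** Relative frequencies of four kinds of people in four cells.

| Cell $w$ | $u=(0,0)$ | $u=(1,1)$ | $u=(1,0)$ | $u=(0,1)$ | Response rate |
|---|---|---|---|---|---|
| $(0,0)$ | 1 | 1 | 1 | 1 | 1/2 |
| $(1,0)$ | 1 | 2 | 2 | 1 | 1/2 |
| $(0,1)$ | 1 | 2 | 1 | 2 | 1/2 |
| $(1,1)$ | 1 | 4 | 2 | 2 | 5/9 |

The three control cells agree, and the treated cell shows a spurious odds ratio of $5/4$. Theorem 1 shows that this is the worst case. With one criterion, a bias of this size could produce an odds ratio of 2. With three criteria, each biased to the same degree, it could produce only $14/13$.

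### 1.3 Results and Earlier Work

Theorem 1 in §3 gives the product law behind these numbers. Theorem 2 in §4 finds the exact order of hidden bias for any linear estimand in any design with two-level eligibility covariates. Theorem 3 in §5 shows that every rule involving enough covariates is insensitive to hidden bias of any given size. For monotone rules, the bias falls exponentially in the number of criteria that can be jointly decisive. Section 6 gives an exact test.

The sensitivity analysis of Rosenbaum and Zubizarreta (2025) treats the positive and negative halves of a contrast as two groups with one parameter $\Gamma$, so the alias structure plays no part in it. Keele et al. (2019) give a sensitivity analysis for matched quadruples that conditions on the period. Rambachan and Roth (2023) bound departures from parallel trends using earlier periods. Wang et al. (2026) and Bach et al. (2026) bound them by a product of the strength of selection and the strength of confounding in trends. These methods do not describe how bias depends on the assignment rule.

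Closer in spirit are results in which factorial structure removes a bias entirely. Rosenbaum (2006) removes generic biases using differential effects. Tchetgen Tchetgen and VanderWeele (2012) give conditions under which a two-factor interaction is unconfounded. Sun, Liu and Tchetgen Tchetgen (2023) identify an effect from products of centered instruments, provided that enough of the instruments are exactly valid. The contrast in our Proposition 2 has their product form, but here every eligibility covariate may be biased.

For $K=2$, our product law has the form of the amplification formula of Rosenbaum and Silber (2009). Their two parameters relate one covariate to treatment and to response, while ours both concern assignment. Products of hyperbolic tangents also describe the parity of noisy bits (Gallager 1962). The mixtures in §2 are of Rasch type, as in the missing-cell problem of capture-recapture (Fienberg, Johnson and Junker 1999).

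## 2. A Model for Hidden Bias with Aliasing

### 2.1 Eligibility Covariates and Unobserved Covariates

Everything below is conditional on the observed unaliased covariates $x$, which we omit from the notation. A person has eligibility covariates $W\in\{0,1\}^K$ and receives treatment if $f(W)=1$, for a known rule $f$. The observed response is $R$. The response without treatment, and without any direct effect of $W$, is $r_0$.

**Definition 1.** Hidden bias is *additive* with parameters $\gamma=(\gamma_1,\dots,\gamma_K)$ if there is an unobserved $u\in[0,1]^K$ such that

$$\Pr(W=w\mid r_0,u)\ \propto\ \exp\Big\{\kappa(w)+\sum_{j=1}^K\gamma_jw_ju_j\Big\},\tag{1}$$

where $\kappa$ is an unknown, unrestricted function. Write $\Gamma_j=e^{\gamma_j}$.

For $K=1$ this is the model of Rosenbaum (1987), and it has the form used for doses by Rosenbaum (1989). With the other criteria held fixed, two people differ in their odds of meeting criterion $j$ by a factor of at most $\Gamma_j$. That factor is the same at every setting of the other criteria.

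The $W_j$ may be dependent given $u$. The $u_j$ may be dependent or identical, and they may determine $r_0$. Model (1) is unchanged if the response is transformed.

### 2.2 The Mean Functions That Hidden Bias Can Produce

Put $\theta_j=\Gamma_j^{u_j}$ and $\theta^w=\prod_j\theta_j^{w_j}$. By Bayes' theorem, (1) implies that

$$\Pr(dr_0,du\mid W=w)\ \propto\ \theta^w\,\mu(dr_0,du)\tag{2}$$

for a finite measure $\mu$ that does not depend on $w$. Conversely, any nonzero $\mu$ in (2), combined with any positive distribution for $W$, satisfies (1) for a suitable $\kappa$.

Let $\mathcal C_\gamma$ be the set of functions $A(w)=\int\theta^w\,d\alpha(\theta)$, where $\alpha$ is a finite measure on $\prod_j[1,\Gamma_j]$. Because $\theta^w$ is affine in each $\theta_j$, we may take $\alpha$ to live on the $2^K$ corners of this box. Let

$$\mathcal M_\gamma=\{A/(A+B):A,B\in\mathcal C_\gamma,\ A+B\neq0\}.$$

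If $0\le r_0\le1$, then $m(w)=\mathrm E(r_0\mid W=w)$ lies in $\mathcal M_\gamma$, as is seen by weighting $\mu$ by $r_0$ and by $1-r_0$. Every member of $\mathcal M_\gamma$ arises in this way from a binary $r_0$. The set $\mathcal M_\gamma$ is compact, being a continuous image of a simplex.

Let $\rho_j=\tanh(\gamma_j/4)$. For a function $\phi$ on $\{0,1\}^K$, define $T\phi(w)=\mathrm E\,\phi(v)$, where the $v_j\in\{0,1\}$ are independent and $v_j=w_j$ with probability $(1+\rho_j)/2$. Then $T$ multiplies the factorial contrast $\chi_S(w)=\prod_{j\in S}(2w_j-1)$ by $\prod_{j\in S}\rho_j$.

**Proposition 1.**

(a) If $A\in\mathcal C_\gamma$ and $A'\in\mathcal C_{\gamma'}$, then $AA'\in\mathcal C_{\gamma+\gamma'}$.

(b) Membership in $\mathcal M_\gamma$ is preserved by replacing $m$ with $1-m$, by fixing some coordinates, and by recoding $w_j$ as $1-w_j$.

(c) The average of $n$ members of $\mathcal M_\gamma$ lies in $\mathcal M_{n\gamma}$.

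(d) If $|\phi|\le1$, then $(1+T\phi)/2\in\mathcal M_\gamma$.

**Proof.** For (a), use the product measure and $\theta^w\theta'^{\,w}=(\theta\theta')^w$.

For (b), interchange $A$ and $B$, or absorb the fixed factors into the measures. For recoding, write $\theta_j^{1-w_j}=\Gamma_j^{-w_j}\,\theta_j\,(\Gamma_j/\theta_j)^{w_j}$. The first factor cancels in $A/(A+B)$, and the second is absorbed into the measures.

For (c), let $m_i=A_i/C_i$ with $C_i=A_i+B_i$. The average is $A/(A+B)$ with $A=\sum_iA_i\prod_{l\ne i}C_l$ and $B=\sum_iB_i\prod_{l\ne i}C_l$. Apply (a).

For (d), let $\mu$ give mass $\exp(-\sum_j\gamma_ju_j/2)$ to each $u\in\{0,1\}^K$, and let $r_0=1$ with probability $\{1+\phi(u)\}/2$. By (2), given $W=w$ the $u_j$ are independent, and the odds that $u_j=w_j$ are $e^{\gamma_j/2}=(1+\rho_j)/(1-\rho_j)$. ∎

## 3. A Product Law for Rules That Require Every Criterion

### 3.1 Sharp Bounds

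In this section $f(w)=w_1\cdots w_K$, so only the cell $\mathbf 1=(1,\dots,1)$ is treated. We take $R=r_0$ in the control cells, postponing direct effects of $W$ to §§4–6. The treatment effect may vary from person to person in any way. Define $\Lambda$ by

$$\frac{\Lambda-1}{\Lambda+1}=\prod_{j=1}^K\frac{\Gamma_j-1}{\Gamma_j+1}=\prod_{j=1}^K\tanh(\gamma_j/2).\tag{3}$$

**Proposition 2.** If $A,B\in\mathcal C_\gamma$, then

$$|A(\mathbf 1)-B(\mathbf 1)|\le\frac{\Lambda-1}{\Lambda+1}\{A(\mathbf 1)+B(\mathbf 1)\}+(3^K-1)\max_{w\ne\mathbf 1}|A(w)-B(w)|.$$

**Proof.** Put $a_j=2\Gamma_j/(1+\Gamma_j)<2$ and $h(w)=\prod_j(-a_j)^{1-w_j}$. As $\theta_j$ runs from 1 to $\Gamma_j$, the quantity $1-a_j/\theta_j$ increases from $-\tanh(\gamma_j/2)$ to $\tanh(\gamma_j/2)$. Hence

$$\Big|\sum_wh(w)A(w)\Big|=\Big|\int\prod_j(\theta_j-a_j)\,d\alpha\Big|\le A(\mathbf 1)\prod_j\tanh(\gamma_j/2),$$

and likewise for $B$. Finally, $h(\mathbf 1)=1$ and $\sum_{w\ne\mathbf 1}|h(w)|\le3^K-1$. ∎

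**Theorem 1.**

(i) Let every $\gamma_j>0$, and suppose $r_0$ has the same distribution $P$ in all control cells. Then $Q$ is a possible distribution of $r_0$ in the treated cell if and only if

$$Q(S)P(S')\le\Lambda\,P(S)Q(S')\quad\text{for all events }S,S'.\tag{4}$$

(ii) If $m\in\mathcal M_\gamma$ and $m'\in\mathcal M_{\gamma'}$ differ by at most $\eta$ in every control cell, then

$$|m(\mathbf 1)-m'(\mathbf 1)|\le\prod_j\tanh\frac{\gamma_j+\gamma_j'}{2}+(3^K-1)\eta.$$

**Proof.** (i) The functions

$$A(w)=P(S')\int1(r_0\in S)\,\theta^wd\mu,\qquad B(w)=P(S)\int1(r_0\in S')\,\theta^wd\mu$$

lie in $\mathcal C_\gamma$ and agree in the control cells. Proposition 2 gives $A(\mathbf 1)\le\Lambda B(\mathbf 1)$, which is (4).

Conversely, (4) implies that $Q$ has a density $q$ with respect to $P$, with $a\le q\le\Lambda a$ for some $a>0$. Write $q/a=1+(\Lambda-1)p$, where $0\le p\le1$.

Call a corner $u\in\{0,1\}^K$ even or odd according to its number of zeros. Let $E(w)$ and $O(w)$ be the sums of $\theta^w$ over the even and the odd corners. Then

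$$E(w)-O(w)=\prod_j(\Gamma_j^{w_j}-1),\qquad E(w)+O(w)=\prod_j(\Gamma_j^{w_j}+1).$$

So $E=O$ in every control cell, and $E(\mathbf 1)=\Lambda O(\mathbf 1)$.

To define $\mu$, draw $r_0$ from $P$, and give mass $p(r_0)$ to each even corner and $1-p(r_0)$ to each odd corner. In cell $w$, the density of $r_0$ with respect to $P$ is proportional to $pE(w)+(1-p)O(w)$. This is constant in the control cells and proportional to $q$ in the treated cell.

(ii) Write $m=A/C$ and $m'=A'/C'$, with $C=A+B$ and $C'=A'+B'$. By Proposition 1(a), $AB'$ and $A'B$ lie in $\mathcal C_{\gamma+\gamma'}$. Moreover,

$$AB'-A'B=(m-m')CC',\qquad AB'+A'B\le CC',$$

and $CC'$ is largest at $\mathbf 1$ because every $\theta_j\ge1$. Apply Proposition 2 to $AB'$ and $A'B$, and divide by $C(\mathbf 1)C'(\mathbf 1)$. ∎

Condition (4) is exactly the restriction in a two-group study with sensitivity parameter $\Lambda$. So when the control cells agree, the $K$ biases act as one bias given by (3).

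Part (ii) does not require the control cells to agree. Take $\gamma'=\gamma$ and $\eta=0$. For responses in $[0,1]$, whatever is observed, the sharp bounds on the average effect on the treated are at most $\prod_j\tanh\gamma_j$ apart. Each criterion contributes a factor less than one, however large its bias.

### 3.2 Confidence Limits and Design Sensitivity

Suppose each cell has $n$ independent responses in $[0,1]$, and put $\delta=\{\log(2^{K+1}/\alpha)/(2n)\}^{1/2}$. By Hoeffding's inequality, all $2^K$ sample means are within $\delta$ of their expectations with probability at least $1-\alpha$.

Minimize and maximize $m(\mathbf 1)$ over those $m\in\mathcal M_\gamma$ that are within $\delta$ of the sample means in the control cells. With the normalization $A(\mathbf 1)+B(\mathbf 1)=1$, these are linear programs in $2^{K+1}$ corner masses. Subtract the results from the treated mean, and widen by $\delta$ on each side.

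This gives a $1-\alpha$ confidence interval for the effect on the treated. By Theorem 1(ii), its length is at most

$$\prod_j\tanh\gamma_j+2\cdot3^K\delta.\tag{5}$$

The design sensitivity is the largest bias that a treatment effect can withstand in large samples when there is in fact no bias (Rosenbaum 2004). Let the response be binary, with one rate in all control cells and an odds ratio $\Omega>1$ in the treated cell.

If $\Omega\le\Lambda$, then by Theorem 1(i) a model with no effect produces the same data, so no valid test has power above its level. If $\Omega>\Lambda$, then Theorem 1(i) and the compactness of $\mathcal M_\gamma$ imply that the interval above excludes zero with probability tending to one.

The best attainable design sensitivity therefore solves $\Lambda=\Omega$. For equal $\Gamma_j$ it is

$$\tilde\Gamma=\frac{1+t^{1/K}}{1-t^{1/K}}\sim\frac{2K}{\log(1/t)},\qquad t=\frac{\Omega-1}{\Omega+1}.$$

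**Table 2.** Design sensitivity $\tilde\Gamma$ when treatment requires $K$ criteria, each of which may be biased by $\Gamma$.

| Odds ratio $\Omega$ | $K=1$ | $K=2$ | $K=3$ | $K=4$ | $K=5$ |
|---|---|---|---|---|---|
| 1.25 | 1.25 | 2.00 | 2.85 | 3.73 | 4.62 |
| 2 | 2.00 | 3.73 | 5.52 | 7.33 | 9.14 |

## 4. The Order of Aliasing Is the Order of Hidden Bias

Now allow any design. Let $\mathcal W\subseteq\{0,1\}^K$ be the occupied cells, let $0\le r_0\le1$, and suppose that

$$y(w)=\mathrm E(R\mid W=w)=m(w)+\sum_l\tau_lf_l(w),\qquad w\in\mathcal W,\quad m\in\mathcal M_\gamma.\tag{6}$$

The known functions $f_l$ include treatment indicators and a basis for the direct effects of $W$, which Rosenbaum and Zubizarreta call aliasing functions. Giving each treated cell its own indicator allows the effect to vary among cells. The $\tau_l$ are unrestricted. The estimand is $\psi=\sum_la_l\tau_l$, where $a\ne0$.

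**Definition 2.** A contrast $h$ on $\mathcal W$ *estimates* $\psi$ if $\sum_wh(w)f_l(w)=a_l$ for every $l$. Its *order* is the largest $d$ such that $\sum_wh(w)p(w)=0$ for every polynomial $p$ of degree less than $d$. The *order of aliasing* of $\psi$ is the largest order of a contrast that estimates it.

We assume that some contrast estimates $\psi$, so $1\le d\le K$. If the treatment is counted as a letter, $d+1$ is the classical resolution.

**Theorem 2.** Let $\psi$ have order of aliasing $d$.

(i) If $h$ estimates $\psi$ and has order $d$, and if $s=\sum_j\gamma_j\le\pi/2$, then

$$\Big|\sum_wh(w)y(w)-\psi\Big|\le\Big(\frac s\pi\Big)^d\sum_w|h(w)|.$$

(ii) There is a $c>0$, depending only on the design and the estimand, with the following property. For every common value $\gamma_j=\gamma>0$, two models of the form (6) have the same $y$, and their values of $\psi$ differ by $c\tanh^d(\gamma/4)$.

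**Proof.** (i) The left side equals $|\sum_wh(w)m(w)|$. Let $\mathrm E^*$ denote expectation under the probability measure proportional to $\exp(\sum_j\gamma_ju_j/2)\,\mu$. Put

$$X_w=\sum_j\gamma_j(w_j-\tfrac12)(u_j-\tfrac12),\qquad M_w(\zeta)=\frac{\mathrm E^*\{(2r_0-1)e^{\zeta X_w}\}}{\mathrm E^*(e^{\zeta X_w})}.$$

By (2), $2m(w)-1=M_w(1)$.

Since $|X_w|\le s/4$, for complex $|\zeta|\le\pi/s$ the numbers

$$a=\mathrm E^*(r_0e^{\zeta X_w}),\qquad b=\mathrm E^*\{(1-r_0)e^{\zeta X_w}\}$$

lie in the sector $|\arg z|\le\pi/4$ and are not both zero. Hence $a+b\neq0$ and $|a-b|\le|a+b|$. So $M_w$ is analytic and bounded by 1 on this disc. By Cauchy's inequality, its $n$th Taylor coefficient is at most $(s/\pi)^n$ in absolute value.

That coefficient is a polynomial in $w$ of degree at most $n$. Indeed, the same is true of the coefficients of the numerator and the denominator, and the denominator has constant term 1. So $h$ annihilates the terms with $n<d$. The remaining terms of $M_w(1)/2$ sum in absolute value to at most $\tfrac12(s/\pi)^d/(1-s/\pi)\le(s/\pi)^d$.

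(ii) No contrast of order greater than $d$ estimates $\psi$, so the linear equations defining such a contrast are inconsistent. Therefore there are a vector $\tau^*$ and a polynomial $p=\sum_{|S|\le d}p_S\chi_S$ with

$$\sum_l\tau_l^*f_l=p\ \text{ on }\mathcal W,\qquad\sum_la_l\tau_l^*=1.$$

Here $p\ne0$, because some contrast estimates $\psi$.

Let $\rho=\tanh(\gamma/4)$ and $c=1/(2\sum_S|p_S|)$. The function $\phi=2c\rho^d\,T^{-1}p$ is bounded by 1, so $\tfrac12+c\rho^dp\in\mathcal M_\gamma$ by Proposition 1(d). One model has this $m$ and $\tau=0$. The other has $m=\tfrac12$ and $\tau=c\rho^d\tau^*$. They have the same $y$. ∎

In the two models of part (ii), $R$ may be taken to be binary, and then the entire observable distributions coincide. So no method, linear or not, improves on the order $\gamma^d$ attained by the best contrast.

For one treatment with a common effect, and direct effects of degree less than that of $f$, the order $d$ is the degree of $f$ as a multilinear polynomial. It is 1 for a two-group comparison, 2 for difference-in-differences and 3 for triple differences.

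In the study of unemployment benefits by Lalive, van Ours and Zweimüller (2006), as designed by Rosenbaum and Zubizarreta, the effect of benefit duration has $d=2$. Their contrast averages two differences-in-differences, each with low earnings held fixed. By Proposition 1(b), hidden bias in low earnings does not enter the bound at all, whatever its size.

Theorem 2 also covers departures from additivity. A suspected term such as $\gamma_3w_1w_2u_3$ in (1) is handled by treating $w_1w_2$ as a further eligibility covariate, which leaves some cells of the larger table empty. The order of aliasing is then recomputed. For ordinary difference-in-differences, this term reduces $d$ to 1.

## 5. Every Elaborate Rule Is Insensitive to Hidden Bias

### 5.1 The Largest Effect That Bias Can Imitate

Theorem 2 concerns small biases in a fixed design. We now fix a common $\gamma_j=\gamma>0$, of any size, and let the rule vary. All cells are occupied, the average effect $\tau$ is the same in every treated cell, and

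$$y(w)=m(w)+\beta(w)+\tau f(w),\qquad m\in\mathcal M_\gamma.\tag{7}$$

Here $\beta$ is an unknown polynomial of degree at most $k$, with unrestricted coefficients.

**Definition 3.** The *largest spurious effect* for the rule $f$ is

$$\Delta_k(f,\gamma)=\sup\{\tau:\ \tau f+\beta\in\mathcal M_\gamma\text{ for some }\beta\text{ of degree at most }k\}.$$

This quantity governs identification. If $m$ is in fact constant, the values of $\tau$ compatible with $y$ extend exactly $\Delta_k(f,\gamma)$ to each side of the truth.

For any $y$ at all, two compatible values satisfy

$$|\tau-\tau'|\le2\Delta_k(f,2\gamma).\tag{8}$$

To see this, note that $(m+1-m')/2$ lies in $\mathcal M_{2\gamma}$ by Proposition 1(b,c), and that it equals $(\tau'-\tau)f/2$ plus a polynomial of degree at most $k$.

A rule is *monotone* if meeting one more criterion never removes treatment. For such a rule, let $L$ be the largest number of ones in a minimal treated cell or of zeros in a maximal control cell. The degree of a monotone rule is at most $L^2$ (see Buhrman and de Wolf 2002).

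**Theorem 3.** Fix $0<\gamma<\infty$ and $k\ge0$, and let $\rho=\tanh(\gamma/4)$.

(i) For every $\epsilon>0$ there is a $K_0$ such that $\Delta_k(f,\gamma)\le\epsilon$ for every rule $f$ that depends on at least $K_0$ covariates.

(ii) If $f$ is monotone and $L>k$, then $\Delta_k(f,\gamma)\le2^k\{\tanh(2^{k-1}\gamma)\}^{L-k}$.

(iii) If $f$ is not constant, depends on $K$ covariates and has degree $d$, then $\Delta_k(f,\gamma)\ge\max\{\rho^K,\,2(\rho/2)^d\}$.

By (i), (iii) and (8), a sequence of nonconstant rules identifies $\tau$ in the limit, uniformly over $y$, if and only if the number of covariates on which the rules depend tends to infinity. No value of $\gamma$ is too large for this conclusion.

Part (i) resembles the theorem of Nisan and Szegedy (1994) that a Boolean polynomial of bounded degree depends on boundedly many variables. Members of $\mathcal M_\gamma$, however, are ratios, and their degrees are not bounded.

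### 5.2 Proof of Theorem 3

We use one operation twice. Choose $i\ge1$ coordinates, and write $v$ for their values and $w$ for the others. Given $m\in\mathcal M_\gamma$, average over $v$ the functions $m(w,v)$ or $1-m(w,v)$, according as $v$ has an even or odd number of zeros. By Proposition 1(b,c), the result

$$g(w)=\tfrac12+2^{-i}\sum_v(-1)^{i-|v|}\,m(w,v)\tag{9}$$

lies in $\mathcal M_{2^i\gamma}$, where $|v|$ is the number of ones. The alternating sum turns a polynomial of degree $i$ into a constant, and it annihilates a polynomial of lower degree.

**Proof of (ii).** Let $m=\tau f+\beta\in\mathcal M_\gamma$. Restrict to the cells below a minimal treated cell with $L$ ones, or to those above a maximal control cell with $L$ zeros. After recoding, $f$ or $1-f$ is the product of the $L$ free coordinates.

Apply (9) with $i=k$, or put $g=m$ if $k=0$. The result is a member of $\mathcal M_{2^k\gamma}$ on $L-k$ coordinates. It is constant except at $\mathbf 1$, where it jumps by $\pm2^{-k}\tau$. Apply Theorem 1(ii), taking $m'$ to be that constant, $\gamma'=0$ and $\eta=0$. ∎

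**Proof of (iii).** Let $F=2f-1=\sum_SF_S\chi_S$, and let $t=1/\max|T^{-1}F|$. By Proposition 1(d), $(1+tF)/2\in\mathcal M_\gamma$, so $\Delta_k\ge t$.

In one coordinate, $T^{-1}$ sends $a+b\chi$ to $a+(b/\rho)\chi$, which multiplies the maximum absolute value by at most $1/\rho$. So $t\ge\rho^K$.

Also, $f$ is a polynomial of degree $d$ in the $w_j$ with integer coefficients, so every $F_S$ is a multiple of $2^{1-d}$. Since $\sum_SF_S^2=1$, it follows that $\sum_S|F_S|\le2^{d-1}$. So $t\ge2(\rho/2)^d$. ∎

**Proof of (i).** Suppose the claim is false. Then there are rules, depending on arbitrarily many covariates, for which $\tau f+\beta\in\mathcal M_\gamma$ with $\tau>\epsilon$.

*Step 1: reduction to symmetric rules.* Simon (1983) proved that, for each $s$, a Boolean function depending on sufficiently many variables has an input at which each of $s$ different single-coordinate changes alters its value. Recode this input as $0$, and fix the other coordinates.

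Next apply Ramsey's (1930) theorem in turn to subsets of sizes $1,\dots,N$, coloring each subset by the value of $f$ at its indicator. If $s$ is large enough, there are $N$ of the $s$ coordinates on which $f$ depends only on the number of ones, when the rest are fixed at 0.

By Proposition 1(b), for every $N$ we obtain on $\{0,1\}^N$ a function

$$\tau_Nb_N(|w|)+\beta_N(w)\in\mathcal M_\gamma,$$

where $\tau_N>\epsilon$, $b_N$ takes the values 0 and 1, $b_N(0)\ne b_N(1)$, and $\beta_N$ has degree at most $k$.

*Step 2: removal of the direct effects.* Apply (9) with $i=k+1$. On the remaining $N'=N-k-1$ coordinates, this gives

$$g_N(w)=\tfrac12+t_Ne_N(|w|)\in\mathcal M_{\gamma^*}.$$

Here $\gamma^*=2^{k+1}\gamma$, $t_N=\tau_N/2^{k+1}$, and the integer sequence $e_N$ is the $(k+1)$st difference of $b_N$.

Pass to a subsequence along which $b_N(n)\to b(n)$ for each $n\ge0$. The sequence $b$ is bounded and not constant, so it is not a polynomial. Hence its $(k+1)$st difference $e$ is not constant.

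In particular, $e(n)\ne0$ for some $n$. Because $0\le g_N\le1$, the $t_N$ are therefore bounded along the subsequence, and we may assume that $t_N\to t>0$.

*Step 3: passage to a moment problem.* Let $\Gamma^*=e^{\gamma^*}$. There are measures $\alpha_N\le\nu_N$ on $[1,\Gamma^*]^{N'}$, with $\nu_N$ a probability measure, such that

$$\int\theta^wd\alpha_N=g_N(w)\int\theta^wd\nu_N.$$

Average this identity over all $w$ with $|w|=n$. The average of $\theta^w$ is the expected product of $n$ draws without replacement from $\theta_1,\dots,\theta_{N'}$. By comparison with sampling with replacement, it differs from $\bar\theta^{\,n}$ by at most $n^2\Gamma^{*n}/N'$, where $\bar\theta$ is the mean of the $\theta_j$.

Take weak limits of the images of $\alpha_N$ and $\nu_N$ under $\theta\mapsto\bar\theta$, along a further subsequence. We obtain a probability measure $\nu$ on $[1,\Gamma^*]$ and a function $0\le\phi\le1$ such that

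$$\mathrm E_n\,\phi=\tfrac12+t\,e(n)\qquad\text{for all }n\ge0,\tag{10}$$

where $\mathrm E_n$ is expectation under the probability measure proportional to $z^n\nu(dz)$.

*Step 4: the contradiction.* Direct calculation gives

$$\mathrm E_{n+1}z-\mathrm E_nz=\frac{\operatorname{var}_n(z)}{\mathrm E_nz},\qquad\mathrm E_{n+1}\phi-\mathrm E_n\phi=\frac{\operatorname{cov}_n(\phi,z)}{\mathrm E_nz}.$$

Since $1\le\mathrm E_nz\le\Gamma^*$, the first identity shows that $\sum_n\operatorname{var}_n(z)<\infty$. The second then shows that $\mathrm E_{n+1}\phi-\mathrm E_n\phi\to0$.

The $e(n)$ are integers and $t>0$, so by (10), $\mathrm E_n\phi$ equals a constant $c$ for all $n\ge n_0$. The signed measure $z^{n_0}(\phi-c)\,\nu(dz)$ then annihilates every polynomial, and so it is zero by the Weierstrass theorem.

Since $z\ge1$, it follows that $\phi=c$ almost everywhere. By (10), $e$ is constant, contradicting Step 2. ∎

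### 5.3 The Best Rule and the Typical Rule

**Proposition 3.** With $F=2f-1$ not constant, $\Delta_0(f,\gamma)\le\max|TF|$. Consequently:

(a) The parity rule $F=\chi_{\{1,\dots,K\}}$ has $\Delta_0=\rho^K$, the smallest value among all rules on $K$ covariates.

(b) All but a fraction $2(2/e^2)^K$ of the rules on $K$ covariates have $\Delta_0\le2\sqrt K\,\{(1+\rho^2)/2\}^{K/2}$.

**Proof.** Let $m=A/(A+B)$ equal $p$ in the control cells and $p+\tau$ in the treated cells, with $\tau>0$. A nonzero member of $\mathcal C_\gamma$ is everywhere positive, so both values lie strictly between 0 and 1. Let $\lambda$ be their log odds ratio. The difference between two probabilities with log odds ratio $\lambda$ is at most $\tanh(\lambda/4)$.

Multiply $A$ by a constant so that $A/B=e^{\lambda F/2}$. Then

$$F\,(A-B)=\tanh(\lambda/4)\,(A+B).$$

Multiply by $e^{-\gamma|w|/2}$ and sum over $w$. At the corner $u$, the weights $\theta^we^{-\gamma|w|/2}$ are proportional to the distribution that defines $TF(u)$. Hence $\tanh(\lambda/4)\le\max|TF|$.

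Part (a) follows from this bound and Theorem 3(iii).

For (b), choose $F$ at random. Each $TF(u)$ is a weighted sum of independent signs, and the squared weights total $\{(1+\rho^2)/2\}^K$. By Hoeffding's inequality, $|TF(u)|$ exceeds the stated bound with probability at most $2e^{-2K}$. Sum over the $2^K$ values of $u$. The two constant rules have $\max|TF|=1$, so they are among those excluded whenever the stated bound is less than 1. ∎

The parity rule is the half fraction of maximum resolution. So the classical choice of fraction is also the least sensitive to hidden bias, at every value of $\gamma$.

## 6. An Exact Sensitivity Analysis in Blocks of Size 4

Let $K=2$. People are assigned to cells independently according to (1). Each block contains four people with the same $x$, and we condition on there being one in each cell. In block $i$, suppose that

$$R=r_0+\xi_i(w_1)+\eta_i(w_2)+\tau w_1w_2,$$

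where $\xi_i$ and $\eta_i$ are arbitrary and $r_0$ need not be bounded. To test a value of $\tau$, form

$$D_i=R_{i,11}-R_{i,10}-R_{i,01}+R_{i,00}-\tau.$$

Each block splits into a diagonal pair, in cells $11$ and $00$, and an off-diagonal pair. We condition on every $r_0$ and $u$ and on these splits, but not on which pair is diagonal.

**Proposition 4.** Under the hypothesis, the $|D_i|$ are fixed and the signs of the nonzero $D_i$ are independent. The odds of a positive sign lie between $\Lambda^{-2}$ and $\Lambda^2$, where

$$\Lambda=\frac{\Gamma_1\Gamma_2+1}{\Gamma_1+\Gamma_2}.$$

Both bounds can be attained.

**Proof.** Let the pairs be $\{a,b\}$ and $\{c,d\}$. The functions $\xi_i$ and $\eta_i$ cancel, so $D_i=\pm(r_{0a}+r_{0b}-r_{0c}-r_{0d})$, with the plus sign when $\{a,b\}$ is diagonal. Put

$$p=\gamma_1(u_{a1}-u_{b1})/2,\qquad q=\gamma_2(u_{a2}-u_{b2})/2,$$

and define $p'$ and $q'$ in the same way from $c$ and $d$.

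Sum (1) over the four arrangements in which $\{a,b\}$ is diagonal, and over the four in which it is not. The function $\kappa$ and the normalizing constants cancel from the ratio, leaving odds of

$$\frac{\cosh(p+q)}{\cosh(p-q)}\cdot\frac{\cosh(p'-q')}{\cosh(p'+q')}.$$

The first factor equals $(1+\tanh p\tanh q)/(1-\tanh p\tanh q)$, which lies between $1/\Lambda$ and $\Lambda$ by (3). The same holds for the second factor. The extremes occur when the four people occupy the four corners of $[0,1]^2$, with opposite corners paired. ∎

So the usual sensitivity bound for a signed rank statistic (Rosenbaum 1987), applied to the $D_i$ with $\Gamma=\Lambda^2$, is valid in finite samples, whatever the group and period effects may be.

For $\Gamma_1=\Gamma_2=2$, this means using $\Gamma=1.56$. If no limit is placed on bias in the period, then $\Gamma_2\to\infty$ and $\Lambda^2\to\Gamma_1^2=4$. A bound of that kind is what results from conditioning on the period, as in Keele et al. (2019). The improvement comes from assuming (1) for both covariates.

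Proposition 4 applies to blocks of types 2 and 5 in Rosenbaum and Zubizarreta (2025), provided the matching for $x$ is treated as exact. Within those blocks, the replacement rate depends on the period alone and is absorbed in $\eta_i$. We have not reanalyzed their data.

## 7. Discussion: Recap and Extensions

### 7.1 Deterministic Rules as Protection Against Bias

A deterministic rule is commonly seen as an obstacle, because it leaves no overlap in the eligibility covariates. Under (1), an elaborate rule is also a protection. To imitate the treatment, hidden bias must change the response in exactly the treated cells, and it can do so only through a product of several biases.

This supplies a reason, based on assignment rather than on a model for responses, to prefer contrasts of high resolution.

### 7.2 What Is Assumed and What It Costs

The additivity in (1) is an assumption, and it does the work. If an unmeasured covariate acts directly on the conjunction that defines treatment, the order of aliasing is 1 and there is no gain. Section 4 shows how to recompute the order when particular interactions are suspected.

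The protection also has a cost in sample size. The number of cells is $2^K$, and the sampling term in (5) grows with $K$. Theorem 3 concerns identification, and it assumes a common average effect in the treated cells. The practical gains are most likely for small $K$, where Table 2 shows that they are already large.

### 7.3 An Open Question

Our proof of Theorem 3(i) gives no rate. For monotone rules of large degree $d$, parts (ii) and (iii) place $\log(1/\Delta_k)$ between constant multiples of $\sqrt d$ and $d$. We do not know whether $\Delta_k$ falls exponentially in a power of $d$ for every rule.

## References

Bach, P., Chernozhukov, V., Klaassen, S., Kueck, J., Mattes, M. and Spindler, M. (2026). Sensitivity analysis for treatment effect varieties with application to difference-in-differences. arXiv:2612.31299.

Buhrman, H. and de Wolf, R. (2002). Complexity measures and decision tree complexity: a survey. *Theoretical Computer Science* 288, 21–43.

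Cochran, W. G. (1965). The planning of observational studies of human populations. *Journal of the Royal Statistical Society A* 128, 234–266.

Fienberg, S. E., Johnson, M. S. and Junker, B. W. (1999). Classical multilevel and Bayesian approaches to population size estimation using multiple lists. *Journal of the Royal Statistical Society A* 162, 383–405.

Gallager, R. G. (1962). Low-density parity-check codes. *IRE Transactions on Information Theory* 8, 21–28.

Keele, L. J., Small, D. S., Hsu, J. Y. and Fogarty, C. B. (2019). Patterns of effects and sensitivity analysis for differences-in-differences. arXiv:1901.01869.

Lalive, R., van Ours, J. and Zweimüller, J. (2006). How changes in financial incentives affect the duration of unemployment. *Review of Economic Studies* 73, 1009–1038.

Nisan, N. and Szegedy, M. (1994). On the degree of Boolean functions as real polynomials. *Computational Complexity* 4, 301–313.

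Rambachan, A. and Roth, J. (2023). A more credible approach to parallel trends. *Review of Economic Studies* 90, 2555–2591.

Ramsey, F. P. (1930). On a problem of formal logic. *Proceedings of the London Mathematical Society* 30, 264–286.

Rosenbaum, P. R. (1987). Sensitivity analysis for certain permutation inferences in matched observational studies. *Biometrika* 74, 13–26.

Rosenbaum, P. R. (1989). Sensitivity analysis for matched observational studies with many ordered treatments. *Scandinavian Journal of Statistics* 16, 227–236.

Rosenbaum, P. R. (2004). Design sensitivity in observational studies. *Biometrika* 91, 153–164.

Rosenbaum, P. R. (2006). Differential effects and generic biases in observational studies. *Biometrika* 93, 573–586.

Rosenbaum, P. R. and Silber, J. H. (2009). Amplification of sensitivity analysis in matched observational studies. *Journal of the American Statistical Association* 104, 1398–1405.

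Rosenbaum, P. R. and Zubizarreta, J. R. (2025). Effect aliasing in observational studies. *Journal of the American Statistical Association*, doi:10.1080/01621459.2025.2537456. References here are to arXiv:2408.16708.

Roth, J. and Sant'Anna, P. H. C. (2023). When is parallel trends sensitive to functional form? *Econometrica* 91, 737–747.

Simon, H.-U. (1983). A tight Ω(log log n)-bound on the time for parallel RAM's to compute nondegenerated Boolean functions. *Foundations of Computation Theory*, Lecture Notes in Computer Science 158, 439–444.

Sun, B., Liu, Z. and Tchetgen Tchetgen, E. J. (2023). Semiparametric efficient G-estimation with invalid instrumental variables. *Biometrika* 110, 953–971.

Tchetgen Tchetgen, E. J. and VanderWeele, T. J. (2012). Robustness of measures of interaction to unmeasured confounding. Harvard University Biostatistics Working Paper 146.

Wang, J., Sant'Anna, P. H. C., Chernozhukov, V. and Cinelli, C. (2026). Omitted variable bias in difference-in-differences designs. arXiv:2609.19386.
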